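\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sW}{\mathsf W}
\newcommand{\sG}{\mathsf G}
\newcommand{\sk}{\mathsf k}
\newcommand{\CW}{\mathcal W}
\newcommand{\CH}{\mathcal H}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Wqt}{\mathcal W_{\mathfrak q,\mathfrak t}}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}(N))}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
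\DeclareMathOperator{\wt}{wt}

\title{Deformed W-algebras of positive braids: Inverse Quantum Hamiltonian Reduction for all nilpotent orbits in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\mathfrak q,\mathfrak t)$-deformed W-algebra is attached to every nilpotent orbit of $\fsl(N)$, as the algebra of Laurent currents of a chiral cluster seed built from a positive braid. For any two orbits related by the closure order, the algebra of the smaller one is embedded in the algebra of the larger one tensored with a Heisenberg algebra. The rank of this Heisenberg algebra is the difference of the dimensions of the orbits. This extends the subregular inverse reduction of Bershtein, Bourgine and Fursman. The main tool is a Laurent phenomenon for chiral mutations, which needs no finite type assumption. The algebras of the principal and zero orbits are identified, and a homomorphism $\Uq\to\Wqt(\fsl(N))\otimes\CH_{N(N-1)}$ follows.
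\end{abstract}

\section{Introduction}
Inverse quantum Hamiltonian reduction embeds the W-algebra of a nilpotent orbit into that of a larger orbit, tensored with free fields. It was found for $\fsl(2)$ by Semikhatov \cite{Sem} and extended to subregular and hook-type orbits by Fehily \cite{Feh1,Feh2}. Butson and Nair \cite{BN} established it for all orbits of type A at generic level.

Much less is known after deformation. The principal algebras $\Wqt(\fsl(N))$ date from the 1990s \cite{AKOS,FF,FR}, and algebras have since been attached to subregular and rectangular nilpotents \cite{Har,FJM,Neg}. The only deformed inverse reduction that we know of is the embedding
\[
\Wqt^{\rm sub}(\fsl(N))\hookrightarrow\Wqt(\fsl(N))\otimes\CH_2
\]
of Bershtein, Bourgine and Fursman \cite{BBF}. They encode free field realizations by chiral cluster seeds and follow explicit currents through finitely many mutations. They ask for a Laurent property beyond finite type and for seeds attached to other orbits, and they propose a candidate seed for a reduction of $U_q(\widehat{\fsl}(3))$.

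In this paper we define an algebra $\Wqt(\fsl(N),\lambda)$ for every partition $\lambda$ of $N$. Our main result, Theorem~\ref{thm:main}, is an embedding
\begin{equation}\label{eq:main}
\Wqt(\fsl(N),\lambda)\hookrightarrow\Wqt(\fsl(N),\mu)\otimes\CH_r,\qquad r=\dim\mathbb O_\mu-\dim\mathbb O_\lambda,
\end{equation}
whenever the orbit $\mathbb O_\lambda$ lies in the closure of $\mathbb O_\mu$. The hypothesis on the parameters is the same as in \cite{BBF}. One consequence involves only previously known algebras: for every $N$ there is a homomorphism
\[
\Uq\longrightarrow\Wqt(\fsl(N))\otimes\CH_{N(N-1)},
\]
see Corollary~\ref{cor:Uq}.

In Section~\ref{sec:seeds} we regard currents as elements of an ordinary lattice vertex algebra. The currents that are Laurent at a given vertex form a vertex subalgebra, and this gives a short proof that the Laurent property survives mutation. The statement is a chiral version of the invariance of upper bounds \cite{BFZ,BZ}. The passage from states to currents is an instance of the $\phi$-coordinated modules of \cite{Li,JKLT}.

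In Section~\ref{sec:W} we attach a seed and an algebra to a cyclic positive braid word. The quivers are those of \cite{BFZ,FG}, and our braids $\beta_\lambda$ are modelled on the good position braids of \cite{Duan}. We determine the leading terms of the currents for every $\lambda$. We then find generators for the principal and zero orbits, in the spirit of the kernel theorem of Frenkel and Mukhin \cite{FM}. The zero orbit uses a rectangular seed, the chiral analogue of the cluster realization of \cite{SS}. It is announced in \cite{BBF} that the realization of $\Uq$ in \cite{AOS} comes from a chiral seed; we check the relations that we need directly.

In Section~\ref{sec:IQHR} we prove \eqref{eq:main}. The elementary reduction is the move $s_as_a\to s_a$, familiar from Demazure weaves \cite{weaves}.

\paragraph{Future directions.}
Three questions are left open. First, we do not compute the conformal limit for general $\lambda$, and we do not compare with \cite{Neg}. The name of the algebras rests on their size (Theorem~\ref{thm:lead}) and on the principal, zero and subregular cases. Second, we do not prove that the free field realization of $\Uq$ is faithful, only that the reduction does not enlarge its kernel. Third, in the subregular case we show that our algebra contains the one of \cite{BBF}, but not that the two are equal.

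\paragraph{Notations.}
Let $q_1q_2q_3=1$, with $q_1,q_2$ multiplicatively independent, and $(\mathfrak q,\mathfrak t)=(q_2,q_1^{-1})$. We write $p=q_2=q^2$ and $q_1=q^{-2(\sk+N)}$, and $\Gamma\simeq\Z^2$ is the group generated by $q_1$ and $p$. We fix square roots of these generators and put
\[
[x]=x^{1/2}-x^{-1/2},\qquad \varphi(x)=[px]/[x].
\]
The formula $U(z)U'(w)::f$ means $U(z)U'(w)=f\,\no{U(z)U'(w)}$. The symbol $\CH_r$ denotes a Heisenberg algebra with $r$ bosons, together with a quantum torus of zero modes. Operator algebras and their tensor products are always closed: we include every operator that agrees with an element of the algebra on each finite set of vectors.

\section{Chiral cluster seeds and the Laurent property}\label{sec:seeds}

\subsection{Vertex operators and lattice vertex algebras}
Let $\sL$ be a free $\Z[\Gamma]$-module of finite rank with a $\Gamma$-invariant, symmetric, $\Z$-valued form. We assume that each function $\gamma\mapsto(\gamma\chi,\chi')$ has finite support and sums to zero. Then $\sL$ is even, and the rational functions
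\[
f_{\chi,\chi'}(x)=\prod_{\gamma\in\Gamma}[x/\gamma]^{(\gamma\chi,\chi')}
\]
satisfy $f_{\chi,\chi'}(x)=f_{\chi',\chi}(1/x)$. Introduce oscillators $\chi_n$ and zero modes $\hat e^\chi$ with $(\gamma\chi)_n=\gamma^{-n}\chi_n$, $\hat e^{\gamma\chi}=\hat e^\chi$ and
\[
[\chi_n,\chi'_{-n}]=-\frac1n\sum_\gamma(\gamma\chi,\chi')\gamma^n\quad(n>0),\qquad
\hat e^\chi\hat e^{\chi'}=f_{\chi,\chi'}(\infty)\,\hat e^{\chi+\chi'}.
\]
The zero modes span a quantum torus $\T$. The vertex operators
\[
e^\chi(z)=\hat e^\chi\exp\Big(\sum_{n>0}z^n\chi_{-n}\Big)\exp\Big(\sum_{n>0}z^{-n}\chi_n\Big)
\]
act on the Fock module $\T\otimes\C[\chi_{-n}]$ and satisfy $e^\chi(z)e^{\chi'}(w)::f_{\chi,\chi'}(z/w)$.

Write $f_{\chi,\chi'}(e^u)=\varepsilon(\chi,\chi')\,u^{(\chi,\chi')}\sigma_{\chi,\chi'}(u)$ with $\sigma_{\chi,\chi'}(0)=1$. Then $\varepsilon$ is bimultiplicative and $\Gamma$-invariant, with commutator $(-1)^{(\chi,\chi')}$. Let $V=V_\sL$ be the lattice vertex algebra with this cocycle \cite{Kac}. As a space it is the commutative differential ring
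\[
V=\C[\sL]\otimes\operatorname{Sym}\Big(\bigoplus_{r\ge1}\partial^r\sL_\C\Big),\qquad \partial e^\chi=e^\chi\,\partial\chi .
\]
It is spanned by the Taylor coefficients of the products $J=\prod_ie^{\chi_i}\{u_i\}$, where $e^\chi\{u\}=e^{u\partial}e^\chi$. If $J'=\prod_je^{\chi'_j}\{u'_j\}$ is a second such product, then
\begin{equation}\label{eq:Y}
\CY(J,u)J'=\prod_{i,j}\varepsilon(\chi_i,\chi_j')(u+u_i-u_j')^{(\chi_i,\chi_j')}\;(e^{u\partial}J)\,J'.
\end{equation}
The group $\Gamma$ acts on $V$ by automorphisms. For a submonoid $\mathsf C\subset\sL$, let $V[\mathsf C]$ be the vertex subalgebra generated by the $e^\chi$ with $\chi\in\mathsf C$. By \eqref{eq:Y} it is also the differential subring that they generate.

\begin{lemma}\label{lem:currents}
There is a linear map $J\mapsto J(z)$ from $V$ to currents, extending $e^\chi\mapsto e^\chi(z)$, with the following properties. We have $(\gamma J)(z)=J(\gamma z)$. The products $J(z)J'(w)$ and $J'(w)J(z)$ are expansions of one rational function, with poles only at $z/w\in\Gamma$. The Laurent expansion of $J(we^u)J'(w)$ at $u=0$ is $(\CY(J,u)J')(w)$.
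\end{lemma}

\begin{proof}
Send $\prod_ie^{\chi_i}\{u_i\}$ to $\prod_{i<j}\sigma_{\chi_i,\chi_j}(u_i-u_j)\,\no{\prod_ie^{\chi_i}(ze^{u_i})}$. To see that this is well defined, let $B$ be the symmetric form on $\sL\otimes\C[\partial]$ given by $B(e^{u\partial}\chi,e^{u'\partial}\chi')=\log\sigma_{\chi,\chi'}(u-u')$. The prefactor is $\exp\frac12B(\zeta,\zeta)$ with $\zeta=\sum_ie^{u_i\partial}\chi_i$. So on each summand $e^\chi\operatorname{Sym}$ the map is a constant coefficient differential operator in the variables $\partial^r\chi'$, followed by the normally ordered substitution $\partial^r\chi'\mapsto(z\partial_z)^r\sum_n\chi'_nz^{-n}$. The properties follow by comparing \eqref{eq:Y} with the OPEs.
\end{proof}

\subsection{Seeds and Laurent currents}
We unfold the decorated quivers of \cite{BBF} in the $q_1$-direction, which removes their loops.

\begin{definition}
A \emph{seed} in $\sL$ consists of:
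\begin{itemize}
\item a locally finite quiver without loops, whose vertices are called \emph{faces} and whose arrows carry parameters $\kappa\in p^\Z$;
\item a basis $\{A_F,y_F\}$ of $\sL$ over $\Z[p^{\pm1}]$, indexed by the faces;
\item nonzero multiples $X_F$ of $e^{x_F}$, where
\begin{equation}\label{eq:x}
x_F=y_F+(p-1)A_F+\sum_{G\xrightarrow{\kappa}F}\kappa^{-1}A_G-\sum_{F\xrightarrow{\kappa}G}p\kappa A_G .
\end{equation}
\end{itemize}
Let $n_{F,m}(\chi)$ be the coefficient of $p^mA_F$ in $\chi$. We require
\begin{equation}\label{eq:form}
(p^mA_F,A_G)=0,\qquad (p^mx_F,\chi)=n_{F,m+1}(\chi)-n_{F,m}(\chi).
\end{equation}
The seed is \emph{periodic} if $q_1$ permutes the $A_F,y_F,X_F$ through an automorphism of the quiver.
\end{definition}

These conditions determine the form. They give $(x_F,x_F)=2$ and $(x_F,p^{\pm1}x_F)=-1$. An arrow $F\xrightarrow\kappa G$ contributes $-1$ to $(x_F,\kappa x_G)$ and $+1$ to $(x_F,p\kappa x_G)$. So for a periodic seed the $X_F(z)$ have the OPEs that \cite{BBF} assigns to the quotient quiver.

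We write $\sL_X$ for the span of all $p^mx_F$. These vectors are part of a basis of $\sL$. Hence the constants in the $X_F$ of a periodic seed can be changed at will, by rescaling $V$ and $\T$ with a $\Gamma$-invariant character.

\paragraph{Fermions.}
Fix a face $F$, and give $\sL^\perp=\sL/\Z[p^{\pm1}]x_F$ the form $(\chi,\chi')-\sum_mn_{F,m}(\chi)n_{F,m}(\chi')$. The map $\chi\mapsto((n_{F,m}(\chi))_m,\chi\bmod x_F)$ is an isometric embedding of $\sL$ in $\Z^{\oplus\Z}\oplus\sL^\perp$. By the boson--fermion correspondence it gives an embedding
\[
V\subset\mathsf F\otimes V_{\sL^\perp},\qquad p^mX_F=\Psi^+_{m+1}\Psi^-_m .
\]
Here $\mathsf F$ is generated by pairs of charged free fermions $\Psi^\pm_m$, $m\in\Z$, and $n_{F,m}$ is the charge of the $m$th pair. The embedding is unique up to a character of $\sL^\perp$, and nothing below depends on this choice.

\begin{definition}
Let $\mathsf F_0\subset\mathsf F$ be the vertex subalgebra generated by all $\Psi^+_m$ and $\Psi^-_{m-1}+\Psi^-_m$. The elements of $V^F=V\cap(\mathsf F_0\otimes V_{\sL^\perp})$ are called \emph{Laurent at $F$}.
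\end{definition}

Equivalently, $V^F$ is the joint kernel of the operators $\sum_m(-1)^m(\Psi^+_m)_{(r)}$, $r\ge0$. This is an algebraic form of the screening condition.

\begin{lemma}\label{lem:VF}
The space $V^F$ is a vertex subalgebra, graded by $\sL^\perp$.
\begin{enumerate}
\item[(a)] It contains $e^\chi$ if $n_{F,m}(\chi)\ge0$ for all $m$.
\item[(b)] It contains $e^\chi-(X_F)_{(0)}e^\chi$ if $n_{F,m}(\chi)=-\delta_{m,1}$.
\item[(c)] It is stable under differentiation along any linear form on $\partial^r\sL_\C$ that vanishes on $\partial^r\sL_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the fermionic factor is a product of derivatives of the $\Psi_m^+$. In (b) it is $\Psi_1^-+\Psi_0^-$. The derivatives in (c) act only on $V_{\sL^\perp}$.
\end{proof}

\subsection{Mutations}
Consider the operators
\[
R_F=\exp\sum_{d\ge1}\frac{(-1)^{d-1}}{d}\sum_m(\Psi^+_{m+d}\Psi^-_m)_{(0)},\qquad
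\bar R_F=\exp\sum_{d\ge1}\frac{(-1)^{d-1}}{d}\sum_m(\Psi^+_{m-d}\Psi^-_m)_{(0)} .
\]
They take values in completions of $V$ in the directions $x_F$ and $-x_F$ respectively. They act only on the fermions, by
\begin{align*}
R_F\Psi^+_m&=\Psi^+_m+\Psi^+_{m+1},& R_F(\Psi^-_{m-1}+\Psi^-_m)&=\Psi^-_m,\\
\bar R_F\Psi^+_m&=\Psi^+_m+\Psi^+_{m-1},& \bar R_F(\Psi^-_{m-1}+\Psi^-_m)&=\Psi^-_{m-1}.
\end{align*}
The first line is the fermionic transformation of \cite{BBF}, up to conventions. Both operators map $V^F$ into $V$. Let $\tau_F$ be the automorphism $\Psi^\pm_m\mapsto\Psi^\pm_{m+1}$ of $V$. It lifts the isometry $\chi\mapsto\chi+\sum_mn_{F,m}(\chi)p^mx_F$, and
\begin{equation}\label{eq:RtR}
R_F=\tau_F\bar R_F\qquad\text{on }V^F.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $U\subset V$ be a vertex subalgebra, graded by a linear form on $\sL$ that equals $1$ on all $p^mx_F$. Consider the vectors $\chi=(p^m+p^{m+1}+\dots+p^{m'})x_F$. If $U$ contains all $e^\chi$, then $R_F^{\pm1}J\in U$ for every $J\in U$ such that $R_F^{\pm1}J$ lies in $V$. If $U$ contains all $e^{-\chi}$, the same holds for $\bar R_F^{\pm1}$.
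\end{lemma}

\begin{proof}
The elements $\Psi^+_{m+d}\Psi^-_m$ are multiples of the $e^\chi$. So each homogeneous component of $R_F^{\pm1}J$ is obtained from components of $J$ by finitely many zero modes of elements of $U$. The case of $\bar R_F$ is the same.
\end{proof}

Let $S$ be a set of pairwise non-adjacent faces, none of which is joined to another face by arrows in both directions. We can split off the fermions of all $F\in S$ at once. The operators attached to different faces of $S$ therefore commute, and almost all of them fix any given vector. Put $R_S=\prod_{F\in S}R_F$.

For $G\notin S$, let $\tau^G$ be the product of the $\tau_F$ over those $F\in S$ that send an arrow to $G$. The \emph{mutated seed} is defined, for $F\in S$ and $G\notin S$, by
\begin{align*}
X'_F&=\Psi_1^-\Psi^+_0,& x_F'&=-x_F,& A'_F&=-A_F+\sum_{F\xrightarrow\kappa H}\kappa A_H,\\
X'_G&=\tau^GX_G,& x'_G&=x_G+\sum_{S\ni H\xrightarrow\kappa G}\kappa^{-1}x_H,& A'_G&=A_G .
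\end{align*}
Expanding the pairings of the $x'$ by bilinearity gives the new quiver, and \eqref{eq:x} then defines the $y'$. At each $F\in S$:
\begin{enumerate}
\item every path $G\xrightarrow{\kappa_1}F\xrightarrow{\kappa_2}H$ creates an arrow $G\to H$ with parameter $\kappa_1\kappa_2$;
\item an incoming arrow $\kappa_1$ is reversed with parameter $(p\kappa_1)^{-1}$, and an outgoing arrow $\kappa_2$ with parameter $\kappa_2^{-1}$;
\item opposite arrows cancel when the product of their parameters is $p^{-1}$.
\end{enumerate}
This is the mutation of \cite{BBF} up to a gauge transformation. If the seed is periodic and $S$ is a $q_1$-orbit, the new seed is periodic and $R_S$ commutes with $\Gamma$.

\begin{theorem}[Laurent property]\label{thm:Laurent}
The map $R_S$ is an isomorphism from the vertex algebra of elements that are Laurent at all faces of the seed onto that of the mutated seed.
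\end{theorem}

\begin{proof}
Write $V'^G$ for the Laurent subalgebras of the new seed. For $F\in S$, the new fermions are $\Psi'^\pm_m=\Psi^\mp_m$, so $R_F$ maps $V^F$ bijectively onto $V'^F$. The other factors of $R_S$ do not touch these fermions.

Now let $G\notin S$, so that $V'^G=\tau^GV^G$. Let $S_1$ be the set of $F\in S$ that send an arrow to $G$. For $J$ Laurent at all faces of $S$, equation \eqref{eq:RtR} gives
\[
R_SJ=\tau^GJ_1,\qquad J_1=\prod_{F\in S_1}\bar R_F\prod_{F\in S\setminus S_1}R_F\;J .
\]
By \eqref{eq:x}, we have $n_{G,m}(-x_F)\ge0$ for $F\in S_1$, and $n_{G,m}(x_F)\ge0$ for $F\in S\setminus S_1$. By Lemma~\ref{lem:VF}(a), Lemma~\ref{lem:stable} applies to $U=V^G$, for each factor and for its inverse. Hence $J\in V^G$ if and only if $J_1\in V^G$, that is, if and only if $R_SJ\in V'^G$.
\end{proof}

\begin{proposition}\label{prop:conj}
Let the seed be periodic and let $S$ be the $q_1$-orbit of $F$. The operator
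\[
\mathcal R=\exp\sum_{d\ge1}\frac{(-1)^{d-1}}d\oint(\Psi^+_d\Psi^-_0)(w)\,\frac{dw}{2\pi iw}
\]
preserves the degree on the Fock module and is invertible over the completion of $\T$ in powers of $\hat e^{x_F}$. It satisfies $\mathcal R\,J(z)\,\mathcal R^{-1}=(R_SJ)(z)$.
\end{proposition}

\begin{proof}
The $d$th term has degree zero and is proportional to $\hat e^{dx_F}$. By Lemma~\ref{lem:currents} and the residue theorem, the commutator of $\oint I(w)\,dw/2\pi iw$ with $J(z)$ is the current of $\sum_\gamma(\gamma I)_{(0)}J$, for any $I\in V$. The $\Gamma$-translates of $\Psi_d^+\Psi_0^-$ are exactly the elements $\Psi^+_{m+d}\Psi^-_m$ of all the faces in $S$.
\end{proof}

\section{Deformed W-algebras of positive braids}\label{sec:W}

\subsection{Cluster seed}
Let $\beta$ be a cyclic word of length $\ell(\beta)$ in $s_1,\dots,s_{N-1}$ that contains every letter. Repeat it to obtain a bi-infinite word. A \emph{face in row $a$} is an interval between two consecutive letters $s_a$. The arrows are of two kinds.
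\begin{itemize}
\item Each letter gives an arrow of parameter $1$ from the face on its left to the face on its right.
\item Let $b=a\pm1$, and erase all letters other than $s_a$ and $s_b$. Wherever $s_a$ is followed by $s_b$, the gap between them lies in one face of row $a$ and one face of row $b$. We draw an arrow from the first to the second, with parameter $\kappa_{ab}$, where $\kappa_{a,a+1}=1$ and $\kappa_{a+1,a}=p^{-1}$.
\end{itemize}
Two faces are joined by at most one arrow. We let $q_1$ act as the shift by one period to the right. This defines the lattice $\sL=\sL(\beta)$ and a periodic seed in it.

For a letter $j$, let $Y_j=A_{F^+}-A_{F^-}$, where $F^-$ and $F^+$ are the faces on its left and right. If a face $F$ in row $a$ runs from the letter $j$ to the letter $j'$, then \eqref{eq:x} reads
\begin{equation}\label{eq:xY}
x_F=y_F-Y_j-pY_{j'}+\sum_{\text{letters }l=s_{a-1}\text{ in }F}Y_l\;+\;p\sum_{\text{letters }l=s_{a+1}\text{ in }F}Y_l .
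\end{equation}
The \emph{row degree} $\deg_a$ is the sum of the $n_{F,m}$ over all $m$ and all $F$ in row $a$. By \eqref{eq:xY} it vanishes on $\sL_X$.

\begin{definition}
The vertex algebra $\sW(\beta)\subset V$ consists of the elements that are Laurent at every face and have all row degrees zero.
\end{definition}

It is $\Gamma$-stable, it is graded by $\sL/\sL_X$, and it contains the $e^{\pm y_F}$. Cyclic rotations of $\beta$, and commutations $s_as_b=s_bs_a$ with $|a-b|>1$, do not change the quiver. Two further moves do.

\begin{lemma}\label{lem:moves}
In the two moves below, let $F$ be the face between the two letters $s_a$, and let $S$ be its $q_1$-orbit.
\begin{enumerate}
\item[(a)] If $\beta'$ is obtained from $\beta$ by $s_as_bs_a\to s_bs_as_b$ with $b=a\pm1$, then $R_S$ gives an isomorphism $\sW(\beta)\simeq\sW(\beta')$.
\item[(b)] If $\beta'$ is obtained by $s_as_a\to s_a$, then there is an orthogonal decomposition of $\Z[\Gamma]$-modules $\sL(\beta)=\sL(\beta')\oplus\sL''$, and $R_S$ embeds $\sW(\beta)$ in $\sW(\beta')\otimes V_{\sL''}$.
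\end{enumerate}
Part (a) also holds for a single move in a non-periodic word, with $S=\{F\}$.
\end{lemma}

\begin{proof}
The faces of $S$ are pairwise non-adjacent, so we may compute the quiver one face at a time. Let $l\to F\to r$ be the arrows at $F$ in row $a$.

(a) The other arrows at $F$ are $F\to l'$ and $r'\to F$, where $l'\to r'$ are the faces on either side of the middle letter. Mutation creates four arrows.
\begin{itemize}
\item The arrow $l\to r$ has parameter $1$, and the arrow $r'\to l'$ cancels $l'\to r'$.
\item The arrow $l\to l'$ has parameter $\kappa_{ab}$. If the last preceding letter from $\{s_a,s_b\}$ is $s_b$, it cancels the old arrow $l'\to l$. Otherwise it is the arrow that $\beta'$ requires.
\item The arrow $r'\to r$ behaves in the same way on the right.
\end{itemize}
After multiplying $x'_F$ and $A'_F$ by $\kappa_{ab}^{-1}$, the reversed arrows are $l'\to F\to r'$ with parameters $1$, $F\to l$ with parameter $\kappa_{ba}$, and $r\to F$ with parameter $\kappa_{ab}$. This is the quiver of $\beta'$, with $F$ now in row $b$.

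Put $n_G=\sum_mn_{G,m}$. Then $n'_r=n_r+n_F$, $n'_{l'}=n_{l'}+n_F$ and $n'_F=-n_F$, so the row degrees are unchanged. Theorem~\ref{thm:Laurent} gives the result.

(b) There are no other arrows at $F$. Mutation creates $l\to r$, so the faces outside $S$ form the quiver of $\beta'$. The equality $n'_r=n_r+n_F$ shows that the row degrees of $\beta'$ are those of $\beta$. Let $\sL(\beta')$ be spanned by the $x'_G$ and $A'_G$ with $G\notin S$. Let $\sL''$ be spanned over $\Z[\Gamma]$ by
\[
A'_F\qquad\text{and}\qquad x'_F-\sum_{G\notin S,\,m}n'_{G,m}(x'_F)\,p^mA'_G .
\]
These two submodules are complementary, and they are orthogonal by \eqref{eq:form}. So $V=V_{\sL(\beta')}\otimes V_{\sL''}$. The row degrees, and the Laurent conditions outside $S$, concern only the first factor. Theorem~\ref{thm:Laurent} again applies.
\end{proof}

\subsection{The algebras $\Wqt(\fsl(N),\lambda)$}
The vectors $A_F$ were introduced to make all OPEs rational, and we now remove their extra bosons. Let $\fh$ be the Heisenberg algebra spanned by the oscillators of the $x_F$. It has $\ell(\beta)$ bosons. Call $\beta$ \emph{nondegenerate} if the commutator on $\fh$ is nondegenerate. In that case each oscillator splits as $\chi_n=\bar\chi_n+\chi_n^\perp$, where $\bar\chi_n\in\fh$ and $\chi_n^\perp$ commutes with $\fh$. Let $\bar J(z)$ be the vacuum expectation value of $J(z)$ with respect to the $\chi^\perp_n$. It is obtained by replacing $\chi_n$ with $\bar\chi_n$ in the normally ordered expression.

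\begin{definition}
For nondegenerate $\beta$, the algebra $\CW(\beta)$ is generated by the modes of the currents $\bar J(z)$, $J\in\sW(\beta)$.
\end{definition}

Put $c_K=s_1\cdots s_{K-1}$ and $\bar c_K=s_{K-1}\cdots s_1$, and let $b(M,K)=\bar c_{M+1}c_K$ for $0\le M<K$. In the braid group,
\begin{equation}\label{eq:shift}
c_Ks_a=s_{a+1}c_K,\qquad s_a\bar c_K=\bar c_Ks_{a+1}\qquad(a\le K-2),
\end{equation}
so $b(M,K)$ commutes with $s_1,\dots,s_{M-1}$. We use without comment Garside's theorem that positive words representing the same braid are related by braid moves and commutations.

Write a partition of $N$ as $0<\lambda_1\le\dots\le\lambda_n$, let $N_i=\lambda_1+\dots+\lambda_i$, and set
\[
\beta_\lambda=b(0,N_1)\,b(N_1,N_2)\cdots b(N_{n-1},N).
\]
The braid $b(M,K)$ turns a ring of $K-M$ points one step around the first $M$ points. Hence $b(M,K)^{K-M}=\Delta_K^2\Delta_M^{-2}$, where $\Delta_K^2=c_K^K$ is the full twist on $K$ strands. If $m$ is divisible by all the parts, then
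\begin{equation}\label{eq:power}
\beta_\lambda^m=\Delta_N^{2m/\lambda_n}\prod_{i<n}\Delta_{N_i}^{2(m/\lambda_i-m/\lambda_{i+1})},
\end{equation}
and all exponents are nonnegative. The centralizer in $\mathfrak{gl}(N)$ of a nilpotent of type $\lambda$ has dimension $\sum_{i,j}\min(\lambda_i,\lambda_j)=N+2\sum_{i<n}N_i$. Therefore
\begin{equation}\label{eq:length}
\ell(\beta_\lambda)+n-1=\dim\fsl(N)-\dim\mathbb O_\lambda .
\end{equation}

\begin{proposition}\label{prop:nondeg}
The word $\beta_\lambda$ is nondegenerate.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

\begin{definition}
We set $\Wqt(\fsl(N),\lambda)=\CW(\beta_\lambda)\otimes\CH_{n-1}$.
\end{definition}

The second factor restores the Cartan bosons, as the $U(1)$ factor does in \cite[Section~4.1]{BBF}. By \eqref{eq:length}, the total number of bosons is the dimension of the Slodowy slice.

\subsection{Leading terms}
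A \emph{height} is a homomorphism $h$ from $\sL_X$ to a totally ordered abelian group, with $h(p^mx_F)=h(x_F)>0$. If $J$ is homogeneous modulo $\sL_X$, its \emph{leading part} is the sum of its components of least height. The \emph{lexicographic height} takes values in $\bigoplus_F\Z$, where a face dominates all faces whose right end lies further to the left.

Let $\mathsf D$ be the monoid generated by the $p^mY_j$ and $\pm p^my_F$. Up to the $e^{\pm p^my_F}$, the ring $V[\mathsf D]$ is a free differential ring with one $\Gamma$-orbit of generators for each letter of $\beta$.

\begin{theorem}\label{thm:lead}
\begin{enumerate}
\item[(a)] For every $\beta$ and every height, the leading parts of elements of $\sW(\beta)$ lie in $V[\mathsf D]$.
\item[(b)] For $\beta=\beta_\lambda$ and the lexicographic height, they span $V[\mathsf D]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $J\in\sW(\beta)$ and a row. Number the faces of this row by integers from left to right, and put $\nu_{F,m}=\sum_{G\ge F}n_{G,m}$. Choose $M$ such that $J$ involves no $A_G$ with $G>M$. Set $J_{M+1}=J$ and $J_F=R_FJ_{F+1}$ for $F\le M$. We claim that $J_F$ is Laurent at all faces $G<F$ of the row, and lies in $V[\nu_{F,m}\ge0]$ for every $m$.

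This is clear for $F=M+1$. Assume it for $F+1$. Then $J_F$ lies in $V$. Since $n_{G,m}(x_F)\ge0$ for $G<F$, Lemma~\ref{lem:stable} gives the first assertion. Next,
\[
\nu_{F+1,m}(p^{m'}x_F)=-\delta_{m,m'+1},
\]
so the same lemma gives $\bar R_FJ_{F+1}\in V[\nu_{F+1,m}\ge0]$. The displayed formula also gives $\nu_{F+1,m}\circ\tau_F^{-1}=\nu_{F,m}$. The second assertion now follows from \eqref{eq:RtR}.

Each $R_F$ only adds terms of greater height. So the leading part of $J$ lies in every $V[\nu_{F,m}\ge0]$. Let $F_0$ lie to the left of all faces that occur in $J$. The $\nu_{F,m}$ with $F\ge F_0$ are the coordinates, in a basis of $\sL$, along the vectors $p^mA_{F_0}$ and the $p^mY_j$ with $j$ to the right of $F_0$. The leading part is therefore a differential polynomial in the corresponding exponentials. Its total degree in the $e^{p^mA_{F_0}}$ is its row degree, which is zero, so these variables do not occur. Doing this for each row proves (a).

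(b) Let $j$ be a letter $s_a$ and let $F$ be the face on its left. By \eqref{eq:power}, a long enough segment immediately to the left of $j$ is divisible by the central element $\Delta_N^2$. Finitely many non-periodic moves within this segment therefore make it end in $s_a$. These moves mutate only faces that end before $j$, and they do not change $Y_j$.

In the new seed, \eqref{eq:xY} gives $pY_j+x'_F=y'_F+A'_{G}-A_F$, where $G$ precedes $F$ in row $a$. By Lemma~\ref{lem:VF}, the element $e^{pY_j}-(X'_F)_{(0)}e^{pY_j}$ is Laurent at every face. Transport it back using Lemma~\ref{lem:moves}(a). The first term is fixed. Every term coming from the second has degree $pY_j+x_F$ plus a combination of vectors $p^mx_H$ with $H$ ending before $j$. So we obtain an element of $\sW(\beta)$ with leading part $e^{pY_j}$.

Finally, write an $\sL$-homogeneous element of the vertex algebra $V[\mathsf D]$ in terms of its generators. Replacing each $e^{p^mY_j}$ by the lift just constructed gives an element of $\sW(\beta)$ with that leading part.
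\end{proof}

\subsection{The principal and rectangular seeds}
Let $\beta=c_N^n$. The words for the principal and zero orbits are the cases $n=1$ and $n=N$, the latter up to braid moves. We can label the faces $(a,i)$, $i\in\Z$, so that $q_1(a,i)=(a,i+n)$ and the arrows are
\[
(a,i)\to(a,i+1),\qquad(a,i)\to(a+1,i),\qquad(a+1,i+1)\xrightarrow{\;p^{-1}}(a,i).
\]
Put $Y_{a,i}=A_{a,i}-A_{a,i-1}$ and $Y_{0,i}=Y_{N,i}=0$, and let $\equiv$ denote equality modulo the $y$'s. Then
\[
x_{a,i}\equiv Y_{a-1,i}+pY_{a+1,i+1}-Y_{a,i}-pY_{a,i+1}.
\]
For $1\le a\le N$, define $\xi_{a,i}$ and $\xi^*_{a,i}$ by
\begin{equation}\label{eq:xi}
\begin{aligned}
\xi_{1,i}&=pY_{1,i+1},&\qquad\xi_{a+1,i}&=\xi_{a,i}+x_{a,i},\\
\xi^*_{N,i}&=p^NY_{N-1,i+N},&\qquad\xi^*_{a,i}&=\xi^*_{a+1,i}+p^ax_{a,i+a}.
\end{aligned}
\end{equation}
The sums telescope:
\begin{equation}\label{eq:xiY}
\xi_{a,i}\equiv pY_{a,i+1}-Y_{a-1,i},\qquad \xi^*_{a,i}\equiv p^a(Y_{a-1,i+a}-Y_{a,i+a}).
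\end{equation}
Set $W^{(i)}=\sum_ae^{\xi_{a,i}}$ and $W^{*(i)}=\sum_ae^{\xi^*_{a,i}}$. At any face, either no term has a negative exponent, or exactly two do, and these form a translate of the pair in Lemma~\ref{lem:VF}(b). By \eqref{eq:xiY}, the constant $\varepsilon$ in that pair is the same for all of them. We normalize the $X_F$ so that the relative coefficient is $1$. Then $W^{(i)}$ and $W^{*(i)}$ lie in $\sW(c_N^n)$.

\begin{theorem}\label{thm:gen}
The vertex algebra $\sW(c_N^n)$ is generated by the $p$-translates of the $e^{\pm y_F}$ and of the $W^{(i)}$, $i\in\Z$. For $n=N$, one may use instead the $e^{\pm y_F}$ and the $W^{(i)},W^{*(i)}$ with $i\notin N\Z$.
\end{theorem}

\begin{proof}
Use the height $h(x_F)=1$. By \eqref{eq:form} and \eqref{eq:xiY}, for fixed $i$ and $r\ge1$ the pairings
\[
(\xi_{a,i},\,p^r\xi_{b,i+r})\qquad\text{and}\qquad(p^r\xi^*_{a,i+r},\,\xi^*_{b,i})
\]
do not depend on $a,b$ if $r>1$. If $r=1$, each takes one value for $a\ge b$ and a value smaller by $1$ for $a<b$.

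Multiply $W^{(i)},pW^{(i+1)},\dots,p^{k-1}W^{(i+k-1)}$ successively, keeping the lowest power of $u$ in \eqref{eq:Y} at each step. The result is a sum, with nonzero coefficients, of the exponentials of $\sum_rp^r\xi_{a_r,i+r}$ over $a_0<\dots<a_{k-1}$. Its leading part is one exponential, of degree $\equiv p^kY_{k,i+k}$. In the same way $W^{*(i)},\dots,p^{N-k-1}W^{*(i+N-k-1)}$ give a sum over decreasing sequences, with leading degree $\equiv p^NY_{k,i+N}$.

Thus $Y_{k,j}$ can be reached from the $W^{(i)}$ with $j-k\le i<j$, or from the $W^{*(i)}$ with $j-N\le i<j-k$. One of these two ranges avoids $N\Z$. So, for either set of generators, every $\sL$-homogeneous element of $V[\mathsf D]$ is the leading part of an element of the generated subalgebra.

Let $J\in\sW(c_N^n)$ be homogeneous modulo $\sL_X$. By Theorem~\ref{thm:lead}(a), we can cancel its leading part and so increase its least height. Give $p^mY_{a,i}$ the fundamental weight $\omega_a$ of $\fsl(N)$, and the $y$'s weight zero. Then $x_{a,i}$ has weight $-\alpha_a$, while elements of $\mathsf D$ have dominant weight. The height of the elements of $\mathsf D$ in a given coset is therefore bounded above, and the process terminates.
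\end{proof}

The theorem passes to the operator algebras. For each generator $J$, the current $J(z)$ is $\bar J(z)$ times a single vertex operator in the $\chi_n^\perp$. So the vacuum expectation value of $J_1(z_1)\cdots J_r(z_r)$ is a scalar series times $\bar J_1(z_1)\cdots\bar J_r(z_r)$. Clearing poles and expanding at $z_i=z$ gives the currents $\bar J(z)$ of all iterated products. Their modes lie in the closed algebra generated by the modes of the $\bar J_i$.

For $n=1$, the quotient quiver has loops $q_1$ and pairs of opposite arrows $1,q_3$. It is the principal quiver of \cite[Section~3.1]{BBF}. Moreover $\sum_aq_3^{1-a}\xi_{a,0}\equiv0$. These two properties identify the $\overline{e^{\xi_{a,0}}}(z)$, up to zero modes, with the operators $\Lambda_{N+1-a}(z)$ of \cite{AKOS}, whose sum $W_1(z)$ generates $\Wqt(\fsl(N))$. Hence $\CW(c_N)$ is $\Wqt(\fsl(N))$, with its central zero modes adjoined and $W_1$ rescaled by one of them.

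\subsection{Quantum affine $\fsl(N)$ algebra}
Now let $n=N$, and write $e_{a,i}(z)=e^{x_{a,i}}(z)$. For $1\le i,j\le N-1$ put
\[
g_{ij}(x)=\varphi(1/x)^{\delta_{j,i-1}-\delta_{ij}},\qquad\phi_{ij}(x)=\varphi(x)^{\delta_{ij}-\delta_{j,i+1}} .
\]
Adjoin frozen vertex operators $\Lambda_{1,i}$ and $\Lambda^*_{N,i}$ to the $e_{a,i}$. Their OPEs with the $e_{b,j}$, $j\in\Z$, are those of $e^{\xi_{1,i}}$ and $e^{\xi^*_{N,i}}$. Their mutual OPEs are
\[
\Lambda_{1,i}(z)\Lambda_{1,j}(w)::g_{ij}(z/w),\qquad\Lambda^*_{N,i}(z)\Lambda^*_{N,j}(w)::\phi_{ij}(z/w)^{-1},
\]
and $1$ for mixed products in either order. Define $\Lambda_{a,i}$ and $\Lambda^*_{a,i}$ by the recursions \eqref{eq:xi}, and set
\[
\Phi_i^+(z)=\no{\Lambda_{1,i}(z)\Lambda^*_{1,i}(z)},\qquad\Phi_i^-(z)=\no{\Lambda_{N,i}(z)\Lambda^*_{N,i}(q^{2\sk}z)} .
\]

\begin{proposition}\label{prop:Uq}
The creation modes of $\Phi_i^+$ and the annihilation modes of $\Phi^-_i$ are central. After they are set to zero, the currents
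\[
E_i(z)=\frac{\sum_a\Lambda_{a,i}(q^iz)}{q-q^{-1}},\qquad
F_i(z)=-\frac{\sum_a\Lambda^*_{a,i}(q^{i+\sk}z)}{q-q^{-1}},\qquad
\psi_i^\pm(z)=\Phi_i^\pm(q^{i\pm\sk/2}z)
\]
satisfy the Drinfeld relations of $\Uq$ at level $\sk$, with $\psi^+_{i,0}\psi^-_{i,0}$ central. They lie in $\CW(c_N^N)\otimes\CH_{N-1}$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

Dividing $F_i$ and $\psi_i^\pm$ by a square root of $\psi^+_{i,0}\psi^-_{i,0}$ makes this element equal to $1$. The proof shows that, up to shifts of $z$, the currents $E_i$ and $F_i$ are $\overline{W^{(i)}}$ and $\overline{W^{*(i)}}$ times vertex operators in the Cartan bosons. By Theorem~\ref{thm:gen}, $\CW(c_N^N)$ is thus generated by the Drinfeld currents with their Cartan factors removed, together with the zero modes $\hat e^{\pm y_F}$.

\section{Deformed Inverse Quantum Hamiltonian Reduction}\label{sec:IQHR}
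We say that $\beta$ \emph{reduces} to $\beta'$ if $\beta'$ is obtained from $\beta$ by rotations, commutations, braid moves and moves $s_as_a\to s_a$.

\begin{theorem}\label{thm:braid}
Let $\beta$ and $\beta'$ be nondegenerate, and suppose that $\beta$ reduces to $\beta'$. Then there is an embedding
\[
\CW(\beta)\hookrightarrow\CW(\beta')\otimes\CH_r,\qquad r=\ell(\beta)-\ell(\beta').
\]
It sends each current $\bar J(z)$ to a finite sum of products $\bar J_\alpha(z)\otimes H_\alpha(z)$, with $J_\alpha\in\sW(\beta')$ and $H_\alpha(z)$ a current of $\CH_r$. It is an isomorphism if $r=0$.
\end{theorem}

\begin{proof}
Iterating Lemma~\ref{lem:moves} gives an orthogonal decomposition $\sL(\beta)=\sL'\oplus\sL''$, with $\sL'=\sL(\beta')$, and an embedding $R\colon\sW(\beta)\to\sW(\beta')\otimes V_{\sL''}$. The intermediate words need not be nondegenerate.

By Proposition~\ref{prop:conj}, each step acts on currents as conjugation by an operator $\mathcal R$, followed by a rescaling of zero modes. Every $\mathcal R$ is built from $\fh$ and $\T$, so conjugation commutes with the vacuum expectation value in the $\chi_n^\perp$. Since $\mathcal R$ is invertible and preserves the degree, $\bar J(z)\mapsto\overline{RJ}(z)$ extends to an injective homomorphism on the closed algebra $\CW(\beta)$. If $r=0$, Lemma~\ref{lem:moves}(a) shows that it is onto $\CW(\beta')$.

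It remains to locate the image. The zero modes factor as $\T=\T'\otimes\T''$. Let $\fh'\subset\fh$ be the Heisenberg algebra of $\beta'$. Both are nondegenerate, so $\fh=\fh'\oplus\fh''$, where the commutant $\fh''$ is nondegenerate and has $r$ bosons. Let $\CH_r$ be generated by $\fh''$ and $\T''$.

For $\chi\in\sL''$, the oscillator $\bar\chi_n$ lies in $\fh''$. For $\chi\in\sL'$ we have $\bar\chi_n=\chi'_n+\chi''_n$. Here $\chi'_n$ is the projection used to define $\CW(\beta')$, and $\chi''_n\in\fh''$ depends only on $\chi$ modulo $\sL'_X$.

Take $J'\in\sW(\beta')$, homogeneous modulo $\sL'_X$, and $J''\in V_{\sL''}$. All the exponentials in $J'$ have the same $\fh''$-part. Taylor's formula in the variables $\partial^k\chi$ therefore gives a finite sum
\[
\overline{J'\otimes J''}(z)=\sum_\alpha\overline{\partial_\alpha J'}(z)\otimes H_\alpha(z),
\]
where on the right the bar refers to $\beta'$. Each $\partial_\alpha$ is a product of derivatives along linear forms that vanish on the $\partial^k\sL'_X$. These commute with the constant coefficient operator in the proof of Lemma~\ref{lem:currents}. By Lemma~\ref{lem:VF}(c), $\partial_\alpha J'\in\sW(\beta')$.
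\end{proof}

\begin{lemma}\label{lem:words}
If $\mathbb O_\lambda\subset\overline{\mathbb O}_\mu$, then $\beta_\lambda$ reduces to $\beta_\mu$.
\end{lemma}

\begin{proof}
The definition of $\beta_\lambda$ makes sense for any sequence $0<N_1<\dots<N_n=N$. Pad $\mu$ with zeros on the left so that it has $n$ parts. The closure relation then says that $N_i(\mu)\le N_i(\lambda)$ for all $i$. We lower $N_1$ one unit at a time to $N_1(\mu)$, then do the same for $N_2$, and so on, dropping any term that becomes zero.

Let $M<K<L$ be consecutive terms of $0,N_1,\dots,N_n$, where $K$ is the term being lowered. Either $(M,K)=(0,1)$ or $K\ge M+2$. In the first case the word begins with $b(1,L)=s_1c_L$, which reduces to $c_L=b(0,L)$.

In the second case the word is $w\,c_K\,\bar c_{K+1}c_L\,w'$. Here $w$ is a word in $s_1,\dots,s_M$, and $w'$ commutes with $s_1,\dots,s_{L-1}$. We can therefore omit $w'$, also in rotations. By \eqref{eq:shift}, one move $s_1s_1\to s_1$ gives each of
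\[
\bar c_{K+1}c_L\to s_K\cdots s_2\,c_L=c_L\bar c_K,\qquad c_Kc_L=s_1c_Lc_{K-1}\to c_Lc_{K-1}.
\]
Recall that $b(M',K')$ commutes with $s_1,\dots,s_{M'-1}$. Apply this to $b(K,L)$, to $b(K-1,K)=\bar c_Kc_K$ and to $b(K-1,L)$. Writing $\sim$ for a rotation, we obtain
\begin{align*}
w\,c_K\,\bar c_{K+1}c_L=w\,\bar c_{K+1}c_L\,c_K&\to w\,c_L\,\bar c_Kc_K\sim\bar c_Kc_K\,w\,c_L=w\,\bar c_K\,c_Kc_L\\
&\to w\,\bar c_Kc_L\,c_{K-1}=w\,c_{K-1}\,\bar c_Kc_L .
\end{align*}
This is the word with $K$ replaced by $K-1$.
\end{proof}

\begin{theorem}\label{thm:main}
For all partitions $\lambda,\mu$ of $N$ with $\mathbb O_\lambda\subset\overline{\mathbb O}_\mu$, there is an embedding of deformed W-algebras
\[
\Wqt(\fsl(N),\lambda)\hookrightarrow\Wqt(\fsl(N),\mu)\otimes\CH_{\dim\mathbb O_\mu-\dim\mathbb O_\lambda}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:nondeg} and Lemma~\ref{lem:words} allow us to apply Theorem~\ref{thm:braid} to $\beta_\lambda$ and $\beta_\mu$. The partition $\lambda$ has at least as many parts as $\mu$, so its Cartan factor contains that of $\mu$. The remaining bosons are counted by \eqref{eq:length}.
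\end{proof}

\begin{remark}
For $\lambda=(1,N-1)$ we have $\beta_\lambda=s_1s_1s_2\cdots s_{N-1}$. Its quotient quiver is the unfrozen part of the quiver $\mathcal Q_N^{\mathrm{sub}(1)}$ of \cite{BBF}, and the move $s_1s_1\to s_1$ is their mutation to $\mathcal Q_N^{\mathrm{sub}(0)}$. Their proof that the currents $G^\pm$ commute with the screening charges groups the terms as in Lemma~\ref{lem:VF}(a),(b). So $G^\pm$ are Laurent, and the case $\mu=(N)$ of Theorem~\ref{thm:main} extends their embedding to all Laurent currents.
\end{remark}

In the next statement $\Wqt(\fsl(N))$ is the algebra generated by the current $W_1(z)$ of \cite{AKOS}, with no zero modes adjoined. The zero mode of a monomial of weight $\omega$ is the element $e^\omega$ of the group algebra of the weight lattice $\mathsf P$.

\begin{corollary}\label{cor:Uq}
For every $N\ge2$ there is a homomorphism
\[
\Uq\longrightarrow\Wqt(\fsl(N))\otimes\CH_{N(N-1)}
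\]
at level $\sk$, with the same kernel as the free field realization of Proposition~\ref{prop:Uq}. More generally, for every $\mu$ there is a homomorphism with this kernel from $\Uq$ to $\Wqt(\fsl(N),\mu)\otimes\CH_{\dim\mathbb O_\mu}$.
\end{corollary}

\begin{proof}
The second statement follows from Proposition~\ref{prop:Uq}, Theorem~\ref{thm:braid} and Lemma~\ref{lem:words}, since $\beta_{(1^N)}=c_N^N$ as braids. For $\mu=(N)$, Theorem~\ref{thm:gen} identifies the target with the one in the first statement, except for the adjoined zero modes. We now remove these.

All zero modes that occur lie in the torus $\T_1$ generated by those of the $e_{a,i}$ and of the frozen operators. Let $x'_a$, $1\le a<N$, be the vectors of the final seed. Their zero modes belong to a set of independent generators of $\T_1$. They are central in $\T_1$, because all row degrees vanish. Let $\T_2$ be the quotient of $\T_1$ by $\hat e^{x'_a}=1$. In terms of the exponents of the final seed, put
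\[
\wt\chi=\sum_{a,i,m}i\,n'_{(a,i),m}(\chi)\,\omega_a .
\]
On vectors of row degree zero this function is $\Gamma$-invariant, so it depends only on the zero mode. It gives $Y'_{a,i}$ the weight $\omega_a$ and $x'_a$ the weight $-\alpha_a$. Hence $\hat e^\chi\mapsto e^{\wt\chi}\otimes\hat e^\chi$ embeds $\T_1$ in $\C[\mathsf P]\otimes\T_2$.

Use $\T_2$ as the torus of $\CH_{N(N-1)}$. Every monomial in the principal factor now carries exactly the zero mode given by its weight. By Theorem~\ref{thm:gen}, the principal factors are then combinations of iterated operator products of $W_1(z)$.
\end{proof}

For $N=3$ and subregular $\mu$, the corollary maps $U_q(\widehat{\fsl}(3))$ to $\Wqt(\fsl(3),(1,2))\otimes\CH_4$. This is a reduction of the kind anticipated in the introduction of \cite{BBF}.

\appendix
\section{Proof of Proposition~\ref{prop:nondeg}}\label{app:A}
Suppose that a nonzero combination $v$ of the oscillators $(x_F)_k$, for some $k>0$, commutes with $\fh$. Put $\theta(\chi)=[v,\chi_{-k}]$ and $\rho=p^k$. Then $\theta(\gamma\chi)=\gamma^k\theta(\chi)$, and $\theta$ vanishes on all $x_F$ and $y_F$. By \eqref{eq:form} and $\rho\ne1$, it does not vanish on all $A_F$. Since $q_1^k\ne1$, it does not vanish on all $Y_j$.

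At any position in the word, let $j$ be the last preceding letter $s_a$, and put
\[
r_a=-\theta(Y_j)+\sum_{l=s_{a-1}}\theta(Y_l)+\rho\sum_{l=s_{a+1}}\theta(Y_l),
\]
where the sums run over the letters between $j$ and that position. By \eqref{eq:xY}, if the next letter $j'$ is $s_a$, then $\theta(Y_{j'})=r_a/\rho$. Crossing this letter changes the vector $r$ by
\[
(r_{a-1},r_a,r_{a+1})\mapsto(r_{a-1}+r_a,\;-r_a/\rho,\;r_{a+1}+r_a/\rho).
\]
This is the reduced Burau representation with parameter $\rho^{-1}$. The vector $r$ is nonzero, and one period multiplies it by $q_1^k$. So $q_1^k$ is an eigenvalue of the Burau matrix of $\beta_\lambda$.

The matrix of $\Delta_K^2$ fixes the last $N-K$ basis vectors and acts on the quotient by $\rho^{-K}$. These matrices commute, so by \eqref{eq:power} all eigenvalues of $\beta_\lambda^m$ are powers of $\rho$. Thus $q_1^{km}\in p^\Z$, which contradicts the independence of $q_1$ and $p$.\qed

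\section{Proof of Proposition~\ref{prop:Uq}}\label{app:B}
Let $C$ be the Cartan matrix and $G_{ij}(x)=(q^{C_{ij}}x-1)/(x-q^{C_{ij}})$. Put $x=z/w$. We have to show that the $\psi_i^+$ commute among themselves, as do the $\psi_i^-$, and that
\begin{gather*}
\psi^+_i(z)\psi^-_j(w)=\frac{G_{ij}(q^{\sk}x)}{G_{ij}(q^{-\sk}x)}\,\psi_j^-(w)\psi_i^+(z),\\
\psi_i^\pm(z)E_j(w)=G_{ij}(q^{\pm\sk/2}x)E_j(w)\psi^\pm_i(z),\qquad
\psi_i^\pm(z)F_j(w)=G_{ij}(q^{\mp\sk/2}x)^{-1}F_j(w)\psi^\pm_i(z),\\
(q-q^{-1})[E_i(z),F_j(w)]=\delta_{ij}\big(\delta(q^{-\sk}x)\psi_i^+(q^{\sk/2}w)-\delta(q^{\sk}x)\psi_i^-(q^{-\sk/2}w)\big).
\end{gather*}
We also need $(z-q^{C_{ij}}w)E_i(z)E_j(w)=(q^{C_{ij}}z-w)E_j(w)E_i(z)$, commutativity of $E_i$ and $E_j$ when $C_{ij}=0$, the Serre relations, and the same relations for the $F_i$ with $q^{-1}$ in place of $q$.

\subsection{OPEs}
Everything follows from $e^{x_F}(z)e^{A_F}(w)::\varphi(x)$, from \eqref{eq:xiY}, and from $\varphi(x/p)=\varphi(1/x)^{-1}$. For $1\le i,j\le N-1$ we find
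\[
\begin{array}{c|cc}
&b=a&b=a-1\\\hline
\Lambda_{a,i}(z)\,e_{b,j}(w)&\phi_{ij}&g_{ij}\\
\Lambda^*_{a,i}(z)\,e_{b,j+b}(p^bw)&g_{ij}&\phi_{ij}\\
\Lambda_{a,i}(z)\,e_{b,j+b}(p^bw)&H_a&H_a^{-1}\\
e_{b,i}(z)\,\Lambda^*_{a,j}(w)&H_a^{-1}&H_a
\end{array}
\]
and $1$ for all other $b$. Here
\[
H_a(x)=\prod_{m\in\Z}\varphi(q_1^mp^{-a}x)^{\delta_{d_m,a}-\delta_{d_m,a-1}},\qquad d_m=i-j-mN .
\]
Put $\sG_{ij}=g_{ij}\phi_{ij}$, so that $\sG_{ij}(q^{i-j}x)=G_{ij}(x)$, and note that $g_{ij}(x)\phi_{ji}(1/x)=1$. Starting from the OPEs of the frozen operators, the recursions \eqref{eq:xi} give
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&a<b&a=b&a>b\\\hline
\Lambda_{a,i}(z)\Lambda_{b,j}(w)&\sG_{ij}&g_{ij}&1\\
\Lambda^*_{a,i}(z)\Lambda^*_{b,j}(w)&\sG_{ij}^{-1}&\phi_{ij}^{-1}&1\\
\Lambda_{a,i}(z)\Lambda^*_{b,j}(w)&1&H_a&1
\end{array}
\end{equation}
In the last row the opposite order gives the same rational function. The quadratic relations among the $E_i$, and among the $F_i$, hold term by term, by the first two rows.

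\subsection{The commutator and the Cartan currents}
For $i\ne j$, exactly one $m$ has $d=d_m\in[1,N-1]$. With $x'=q_1^mp^{-d}x$, the only nontrivial factors are $H_d=\varphi(x')$ and $H_{d+1}=\varphi(1/x')$. They have opposite residues at $x'=1$. The two normally ordered products agree there, because their ratio is $e_{d,i}(z)/e_{d,j+d}(p^dw)$. Hence $[E_i,F_j]=0$.

For $i=j$, the only nontrivial factors are $H_1=\varphi(1/x)$ and $H_N=\varphi(q^{2\sk}x)$. Their poles give
\[
\sum_{a,b}[\Lambda_{a,i}(z),\Lambda^*_{b,i}(w)]=-(q-q^{-1})\big(\delta(x)\Phi_i^+(z)-\delta(q^{2\sk}x)\Phi_i^-(z)\big),
\]
which is the required relation after the shifts.

By \eqref{eq:xiY}, the $\Phi_i^\pm$ have trivial OPEs with all $e_{b,j}$. So their OPEs with $\Lambda_{b,j}$ and $\Lambda^*_{b,j}$ do not depend on $b$. Taking $b=1$ for $\Phi^+$ and $b=N$ for $\Phi^-$ in \eqref{eq:table}, we find
\begin{align*}
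\Phi_i^+(z)\Lambda_{b,j}(w)&::\sG_{ij}(x),&\Phi_i^+(z)\Lambda^*_{b,j}(w)&::\sG_{ij}(x)^{-1},\\
\Lambda_{b,j}(w)\Phi_i^-(z)&::\sG_{ij}(x)^{-1},&\Lambda^*_{b,j}(w)\Phi_i^-(z)&::\sG_{ij}(q^{2\sk}x),
\end{align*}
and $1$ in the four opposite orders. This proves the centrality statements and all the relations involving the $\psi_i^\pm$.

\subsection{Serre relations}
We use the vanishing criterion of Enriquez \cite{Enr}, and include its proof in this case. Let $C_{ij}=-1$, and put $l_k=z_k-q^{-1}w$ and $l'_k=w-q^{-1}z_k$. The matrix elements of
\[
\Pi=(z_1-q^2z_2)\,l_1l_2\,E_i(z_1)E_i(z_2)E_j(w)
\]
are Laurent polynomials, antisymmetric in $z_1,z_2$. The Serre expression equals $\Pi\,\Theta$, where $\Theta$ is the antisymmetrization of
\[
\Theta_0=\frac1{z_1-q^2z_2}\Big(\frac1{l_1l_2}+\frac{q+q^{-1}}{l_1l_2'}+\frac1{l_1'l_2'}\Big),
\]
and each $1/(\alpha-\alpha')$ is expanded in powers of $\alpha'/\alpha$. The identity
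\[
l_1'l_2'+(q+q^{-1})l_1'l_2+l_1l_2=(q^{-3}-q^{-1})\,w\,(z_1-q^2z_2)
\]
shows that $l_1l_2\Theta_0$ and $l'_1l'_2\Theta_0$ are symmetric. So $l_1l_2$ and $l_1'l_2'$ annihilate $\Theta$. These two polynomials generate the ideal of the two lines $(z_1,z_2)=(q^{\pm1}w,q^{\mp1}w)$. By antisymmetry, it suffices to show that $\Pi$ vanishes at $(z_1,z_2)=(qw,q^{-1}w)$.

Consider the term of $\Pi$ with indices $(a_1,a_2,b)$. By \eqref{eq:table}, it vanishes at this point unless $a_1\le a_2$ and the OPE for $(a_2,b)$ is $G_{ij}$. In that case the OPE for $(a_1,b)$ is also $G_{ij}$, which vanishes at $z_1=qw$. The proof for the $F_i$ is the same, with $q^{-1}$ in place of $q$.

\subsection{The Cartan factor}
The commutant of $\fh$ in the frozen Heisenberg algebra has $2(N-1)$ bosons. Setting the central modes to zero leaves $N-1$ of them. They are spanned by the modes of the $\psi_i^\pm$, whose commutator is nondegenerate because neither $q$ nor $q^{\sk}$ is a root of unity.

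The operator $\Lambda_{1,i}$ has the same OPEs with the $e_{b,j}$ as $e^{\xi_{1,i}}$. So it is the product of $\overline{e^{\xi_{1,i}}}$ and a vertex operator in these $N-1$ bosons, whose zero mode we take in a new quantum torus commuting with $\T$. The same holds for $\Lambda^*_{N,i}$. Thus $E_i$ and $F_i$ are shifts of $\overline{W^{(i)}}$ and $\overline{W^{*(i)}}$, multiplied by vertex operators of $\CH_{N-1}$. The $\psi_i^\pm$ are vertex operators of $\CH_{N-1}$ times monomials in the $\hat e^{\pm y_F}$.\qed

\begin{thebibliography}{CGG+}
\bibitem[AKOS]{AKOS} H. Awata, H. Kubo, S. Odake, J. Shiraishi, \emph{Quantum $W_N$ algebras and Macdonald polynomials}, Comm. Math. Phys. 179 (1996).
\bibitem[AOS]{AOS} H. Awata, S. Odake, J. Shiraishi, \emph{Free boson realization of $U_q(\widehat{sl}_N)$}, Comm. Math. Phys. 162 (1994).
\bibitem[BBF]{BBF} M. Bershtein, J.-E. Bourgine, E. Fursman, \emph{Deformed W-algebras and chiralized cluster seeds: subregular W-algebras and Inverse Quantum Hamiltonian Reduction}, arXiv:2606.30032.
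\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).
\bibitem[BN]{BN} D. Butson, S. Nair, \emph{Inverse Hamiltonian reduction for affine W-algebras in type A}, arXiv:2508.18248.
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).
\bibitem[CGG+]{weaves} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025).
\bibitem[Dua]{Duan} C. Duan, \emph{Good position braid representatives and transversal slices of unipotent orbits}, arXiv:2310.12750.
\bibitem[Enr]{Enr} B. Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups 5 (2000).
\bibitem[Feh1]{Feh1} Z. Fehily, \emph{Subregular W-algebras of type A}, arXiv:2111.05536.
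\bibitem[Feh2]{Feh2} Z. Fehily, \emph{Inverse reduction for hook-type W-algebras}, arXiv:2306.14673.
\bibitem[FF]{FF} B. Feigin, E. Frenkel, \emph{Quantum W-algebras and elliptic algebras}, Comm. Math. Phys. 178 (1996).
\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Cluster $\mathcal X$-varieties, amalgamation, and Poisson--Lie groups}, Progr. Math. 253 (2006).
\bibitem[FJM]{FJM} B. Feigin, M. Jimbo, E. Mukhin, \emph{Extensions of deformed W-algebras via qq-characters}, Transform. Groups (2024).
\bibitem[FM]{FM} E. Frenkel, E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001).
\bibitem[FR]{FR} E. Frenkel, N. Reshetikhin, \emph{Deformations of W-algebras associated to simple Lie algebras}, arXiv:q-alg/9708006.
\bibitem[Har]{Har} K. Harada, \emph{Quantum deformation of Feigin--Semikhatov's W-algebras and 5d AGT correspondence with a simple surface operator}, arXiv:2005.14174.
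\bibitem[JKLT]{JKLT} N. Jing, F. Kong, H. Li, S. Tan, \emph{$(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for nonlocal vertex algebras}, arXiv:2008.05982.
\bibitem[Kac]{Kac} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.
\bibitem[Li]{Li} H. Li, \emph{$\phi$-coordinated quasi-modules for quantum vertex algebras}, Comm. Math. Phys. 308 (2011).
\bibitem[Neg]{Neg} A. Negu\c t, \emph{Deformed W-algebras in type A for rectangular nilpotent}, arXiv:2004.02737.
\bibitem[Sem]{Sem} A. Semikhatov, \emph{Inverting the Hamiltonian reduction in string theory}, arXiv:hep-th/9410109.
\bibitem[SS]{SS} G. Schrader, A. Shapiro, \emph{A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties}, Invent. Math. 216 (2019).
\end{thebibliography}
\end{document}
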